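\documentclass[twocolumn,aps,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Fac}{F_{\rm ac}}
\newcommand{\Fm}{F_{\max}}

\begin{document}

\title{Dielectric memory of driven tunneling pairs beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below 20~mK many glasses remember the largest bias field they have seen. This
has been attributed to flip-flops in resonant pairs of tunneling systems, on the
basis of an estimate linear in the measuring field. We solve the pair model for
any bias history and any measuring amplitude. The response of the avoided
crossings is a sum of non-negative contributions from all earlier times, and a
small measuring field cannot produce the drop seen when the first sweep starts.
The stored occupation also changes the response at the level minima. For equal
dipoles this previously omitted term always wins, which reverses the predicted
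sign of the memory in an equilibrated glass. For random dipoles we obtain the
memory in closed form to leading logarithmic order. It contains a new term of the
observed sign and depends on the history only through an area enclosed by the
bias trace.
\end{abstract}

\maketitle

The thermal, acoustic and dielectric anomalies of cold glasses \cite{Zeller} are
described by tunneling systems (TSs). These two-state defects have the splitting
$E=(\Delta^2+\Delta_0^2)^{1/2}$, and their asymmetries $\Delta$ and tunneling
splittings $\Delta_0$ are distributed as $P_0/\Delta_0$ \cite{STM}. An electric
bias field shifts the asymmetries and so takes the TSs out of equilibrium.
Experiments of this kind have revealed the dipole gap \cite{Gap}, Landau-Zener
dynamics \cite{Ludwig,BKO} and, recently, hysteresis of defects in qubits
\cite{Agarwal}. We set $k_{\rm B}=1$ throughout.

Rosenberg et al.\ \cite{Rosenberg} swept the bias across freshly cooled glasses
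while measuring the dielectric constant with an AC field. Below 20~mK the result
is smaller by about one part in $10^5$ whenever the bias takes a value for the
first time. It drops when the first sweep begins, recovers when the sweep
reverses, and drops again when a later sweep passes the old maximum $\Fm$. The
memory fades slowly and is erased by warming above 1~K.

Nalbach \cite{Nalbach} ascribed these steps to resonant pairs (for a review see
Ref.~\cite{Review}). When the bias moves two weakly coupled TSs through
resonance they exchange their occupations, and a slowly relaxing TS keeps what it
receives. From the linear response of the avoided crossing he estimated that
later sweeps exceed the first by
\begin{equation}\label{old}
1.6\,P_0p^2\,\frac{T}{E_{\max}}\,\ln\frac{\Delta_0^\star}{\Delta_{0\min}} .
\end{equation}
Here $p$ is the dipole moment, $E_{\max}$ and $\Delta_{0\min}$ are the cutoffs of
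the distribution, and a TS with $\Delta_0\sim\Delta_0^\star$ relaxes once while
the bias moves its level by $T$. To our knowledge this estimate has not been
superseded. It does not give the initial drop. Moreover, the AC field shifts the
levels by $0.24$--$2.4$~mK, far more than the width of a crossing.
Ref.~\cite{Nalbach} suggested that this nonlinear driving causes the initial
drop and left its treatment open.

A simple example shows that a further ingredient is missing. Take equal dipoles
and a slow TS that carries an excitation toward a crossing. If it is the lower of
the two levels, the excitation raises the response of the crossing. But the lower
level has just passed through its own minimum, where an excitation reduces the
response by the same amount. If the slow TS is the upper level, the excitation
reduces the response of the crossing. There is no net gain in either case, so
minima and crossings have to be treated together.

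Below we do this for an arbitrary drive. We first prove the qualitative claim of
Ref.~\cite{Nalbach} for the crossings, for all histories and dipoles, and settle
the question of the initial drop. We then determine the sign of the complete
memory for equal dipoles. These results are exact within the model. Finally we
replace Eq.~(\ref{old}) by a closed formula for random dipoles, which is
asymptotic in the logarithms that it contains.

The pair is described by
\[
H=\frac12\sum_{i=1,2}\bigl(\Delta_{0i}\sigma_{xi}+\Delta_i\sigma_{zi}\bigr)
+J\sigma_{z1}\sigma_{z2},
\]
with $|\Delta_i|=m_i|F-F_i|$. The slope $m_i\le p$ is the magnitude of the dipole
component along the field $F$, and $F_i$ is the position of the level minimum.
The polarization is $P=-\langle\partial H/\partial F\rangle$ \cite{Convention}.
The model consists of the following assumptions, which are those of
Ref.~\cite{Nalbach} extended to the full drive.

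(a) The pairs are independent, weakly coupled and strongly asymmetric, with
$J,\Delta_{0i}\ll T$. Outside narrow regions the splittings are then
$E_i=m_i|F-F_i|$. The two singly excited states are mixed by
$g=J\Delta_{01}\Delta_{02}/(E_1E_2)$. The rest of the coupling shifts the levels
by $O(J)$ and is dropped.

(b) Minima and crossings are traversed adiabatically.

(c) Each TS relaxes by one-phonon processes, at a rate small compared with the
measuring frequency $\omega$.

By (a) and (b) the pair has two excitation levels,
\[
E_-(F)=\min(E_1,E_2),\qquad E_+(F)=\max(E_1,E_2),
\]
whose mean occupations $n_\pm$ change only by relaxation:
\begin{equation}\label{rate}
\dot n_j=W_j-\gamma_jn_j,\qquad P=\sum_{j=\pm}\bigl(\tfrac12-n_j\bigr)E_j'(F).
\end{equation}
Primes on energies denote field derivatives. The rates are \cite{Jaeckle}
\begin{equation}\label{phonon}
\gamma=\gamma_0\Delta_0^2E\coth\frac{E}{2T},\qquad
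W=\gamma f(E)=\frac{\gamma_0\Delta_0^2E}{e^{E/T}-1},
\end{equation}
where $f(E)=1/(e^{E/T}+1)$. For level $j$ they are evaluated with $E_j(F)$ and
with the $\Delta_0$ of the TS on which the level lies at the field $F$. For
single TSs this adiabatic description of strong driving is standard
\cite{Nonlinear}.

Let $F=F_b(t)+\Fac\cos\psi$ with $\psi=\omega t$. The bias $F_b$ is arbitrary
except that $|\dot F_b|\ll\omega\Fac$, which the experiment satisfies by a factor
of several hundred or more. The occupations hardly change in one period, so the
rates may be replaced by their averages over $\psi$, marked by a bar. Then
\begin{equation}\label{sol}
n_j(t)=\int_{-\infty}^t\!ds\,\overline W_j(s)\rho_j(t,s),\qquad
\rho_j(t,s)=e^{-\int_s^t\overline\gamma_j\,dt'} .
\end{equation}
The temperature may depend on time, so Eq.~(\ref{sol}) includes the cooling of
the sample.

The measured in-phase response is $\chi'=2\overline{P\cos\psi}/\Fac$. Partial
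integration gives
$\overline{E_j'\cos\psi}=\Fac\overline{E_j''\sin^2\psi}$, and hence
\begin{equation}\label{chi}
\chi'=\sum_j\bigl(\tfrac12-n_j\bigr)\widetilde E_j''(F_b),\qquad
\widetilde E_j=h*E_j .
\end{equation}
The convolution is with the normalized semicircle
\[
h(y)=\frac{2}{\pi\Fac^2}\sqrt{\Fac^2-y^2}\quad(|y|<\Fac).
\]
Equations (\ref{sol}) and (\ref{chi}) hold for every $\Fac$ compatible with
(a)--(c).

The curvature of the levels is concentrated at their kinks. At a minimum the
slope of $E_-$ jumps by $2m_i$. At a crossing $F_c$, where the slopes of the two
TSs differ by $\kappa_c>0$, the slope of $E_\pm$ jumps by $\pm\kappa_c$. Thus
$\chi'=\chi_{\min}+\chi_\times$ with
\begin{align}
\chi_{\min}&=\sum_i2m_i\bigl(\tfrac12-n_-\bigr)\,h(F_b-F_i),\label{min}\\
\chi_\times&=\sum_c\kappa_c\,(n_--n_+)\,h(F_b-F_c).\label{cross}
\end{align}
For $\Fac\to0$, $\chi_\times$ is the pair response considered in
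Ref.~\cite{Nalbach}. The effect of the stored occupation on $\chi_{\min}$ was not
included there.

We begin with $\chi_\times$. Following Ref.~\cite{Nalbach}, we combine each pair
$A$ with the equally probable pair $B$ in which $\Delta_{01}$ and $\Delta_{02}$
are interchanged. Both have the same levels $E_\pm(F)$. At every field, the lower
level of $A$ and the upper level of $B$ lie on TSs with the same $\Delta_0$. At
fixed $\Delta_0$ and $T$, Eq.~(\ref{phonon}) shows that $W$ decreases and
$\gamma$ increases with $E$. Since $E_-\le E_+$, it follows that at all times
\[
\overline W_{-A}\ge\overline W_{+B},\qquad \rho_{-A}\ge\rho_{+B},
\]
and likewise with $A$ and $B$ interchanged. Equation (\ref{sol}) therefore gives
\begin{equation}\label{kernel}
\sum_{X=A,B}(n_{-X}-n_{+X})=\int_{-\infty}^t\!ds\,K(t,s),\qquad K\ge0,
\end{equation}
where $K=(\overline W_{-A}\rho_{-A}-\overline W_{+B}\rho_{+B})
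+(A\leftrightarrow B)$.

So $\chi_\times$ is non-negative for any dipoles, any measuring amplitude and any
history of bias and temperature, and every earlier moment adds to it. In
particular, let the pairs start in their ground state at $t=0$, and let the bias
have period $t_p$ at constant temperature. Then $K(t+t_p,s+t_p)=K(t,s)$, and the
sum (\ref{kernel}) grows from one cycle to the next by
$\int_0^{t_p}K(t+t_p,s)\,ds\ge0$. This proves the enhancement in later sweeps
proposed in Ref.~\cite{Nalbach}, with no separation of relaxation times.

We can now test whether the AC field acts as an earlier sweep. If it did,
$\chi_\times$ would be large at rest and would drop once the bias moves. Consider
a sample equilibrated at $T$ and then exposed to the AC field at fixed bias for
any length of time. A crossing at energy $\epsilon$ contributes only if
$|F_b-F_c|<\Fac$. Both levels then stay within $2p\Fac$ of $\epsilon$. By
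Eq.~(\ref{sol}), each $n_j$ is a weighted mean of $f$ over this range, so that
\begin{align}
\int_0^\infty\!\!d\epsilon\,(n_--n_+)
&\le\int_0^\infty\!\!d\epsilon\,[f(\epsilon-2p\Fac)-f(\epsilon+2p\Fac)]
\nonumber\\
&=2p\Fac .\label{rest}
\end{align}
The last step uses $f(E)+f(-E)=1$.

Since $\chi_\times\ge0$ during the sweep, it cannot drop by more than its value
at rest. By Eq.~(\ref{rest}) this value vanishes at least linearly with $\Fac$,
whereas the same integral is of order $T$ for the pairs behind Eq.~(\ref{old}).
The proposed mechanism thus fails for $p\Fac\ll T$. In particular it cannot give
a drop that is insensitive to $\Fac$, as the observed one is \cite{Rosenberg}.

Next we consider the complete response for equal slopes $m_1=m_2=p$, the case of
a single typical dipole. Let the bias be periodic at constant temperature, with
each cycle beginning as a sweep from $0$ to $\Fm$. Take a pair whose minima lie
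above $\Fac$, so that $\widetilde E_j'(0)=-p$ for both levels. Let
$\Pi_k=\int_0^{\Fm}\chi'\,dF_b$ be the area under its response in the up-sweep
that follows $k$ cycles. Since Eq.~(\ref{rate}) is linear,
\[
\Pi_k-\Pi_0=-\sum_jS_j\,[n_j(kt_p)-n_j(0)],
\]
with $S_j=\int_0^{\Fm}\rho_j\widetilde E_j''\,dF_b$. Here $\rho_j$ is the
survival factor from the start of the sweep. Partial integration yields
\[
S_j=\Bigl[\rho_j(\widetilde E_j'+p)\Bigr]_{F_b=\Fm}
+\int_0^{\Fm}\!\Bigl(-\frac{d\rho_j}{dF_b}\Bigr)(\widetilde E_j'+p)\,dF_b .
\]
Now $\rho_j$ decreases, and $\widetilde E_j'\ge-p$ because $h$ is a probability
density. Hence $S_j\ge0$, and $S_j>0$ if the sweep passes all kinks.

One cycle maps $n_j$ to $r_jn_j+(1-r_j)n_j^*$. Here $r_j=\rho_j(t_p,0)<1$, and
$0<n_j^*<1/2$ is the occupation at the start of a cycle in the periodic state.
Iterating, we obtain
\begin{equation}\label{sign}
\Pi_k-\Pi_0=\sum_jS_j\,(1-r_j^k)\,[\,n_j(0)-n_j^*\,].
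\end{equation}

Equation (\ref{sign}) fixes the sign of the memory pair by pair. In an
equilibrated sample, the levels that become thermal at $pF_b\gg T$ are initially
empty, up to exponentially small terms. Every cycle then \emph{lowers} the
response, although it raises $\chi_\times$. This is opposite to
Eq.~(\ref{old}). For equal dipoles the observed sign requires levels with
$n_j(0)>n_j^*$, such as TSs frozen near $n=1/2$ during cooling. Metastable
initial states were mentioned as a possibility in Ref.~\cite{Rosenberg}, and here
they turn out to be necessary.

The proof uses neither the form (\ref{phonon}) of the rates nor the number of
levels. It therefore also covers additional relaxation toward equilibrium,
unpaired TSs, and clusters of any size whose crossings are either adiabatic or
uncoupled.

Unequal slopes open another possibility. We calculate the memory $M$, defined as
the excess of the response per volume over its value on a first passage, for an
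equilibrated sample swept at speed $v=|\dot F_b|$. As in Ref.~\cite{Nalbach}, we
keep only crossings at moderate energies. We take them below some $E_c$ with
$T\ll E_c\ll p\Fm$, and let $p\Fac\ll T$. The bias is many $E_c/p$ away from its
starting value and its turning points. We also adopt the pair count of
Ref.~\cite{Nalbach}, which for asymmetries of either sign reads
\begin{equation}\label{count}
\frac{P_0}{4E_{\max}}\,d\Delta\,d\Delta'\,
\frac{d\Delta_0}{\Delta_0}\frac{d\Delta_0'}{\Delta_0'} .
\end{equation}
Unprimed quantities now refer to the TS that stores, and primed ones to its
partner.

Let $t_0$ be the last time at which the bias had its present value, and define
the area
\begin{equation}\label{area}
\mathcal A=\int_{t_0}^t|F_b(s)-F_b(t)|\,ds .
\end{equation}
For most of this interval the storing TS has $E\simeq m|F_b(s)-F_b(t)|\gg T$. Its
occupation therefore survives with the factor
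$\rho=\exp(-\gamma_0\Delta_0^2m\mathcal A)$, and
\begin{equation}\label{store}
\int_{\Delta_{0\min}}^\infty\!\frac{d\Delta_0}{\Delta_0}\,\rho
=\frac12\Gamma\Bigl(0,\frac{xm}{p}\Bigr),\qquad
x=\gamma_0\Delta_{0\min}^2\,p\mathcal A ,
\end{equation}
where $\Gamma(0,z)=\int_z^\infty e^{-u}du/u$.

The TSs that contribute to Eq.~(\ref{store}) have
$\Delta_0\ll\Delta_0^\star=(pv/\gamma_0)^{1/2}/T$ and absorb almost no phonons
during a passage. They must be excited by a partner with
$\Delta_0'\gtrsim\Delta_0^\star$. Partners with
$\Delta_0^\star\ll\Delta_0'\ll T$ follow equilibrium, and they fill a range
\[
L_f=\ln(T/\Delta_0^\star)
\]
of $\ln\Delta_0'$. We work to leading order in this range. The lagging partners
with $\Delta_0'\sim\Delta_0^\star$, on which Eq.~(\ref{old}) rests, fill a range
of order one and belong to the remainder.

For $m\ne m'$ the two TSs cross twice. Let $D$ be the distance between their
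minima. The inner crossing lies between the minima and has $\kappa=m+m'$. The
outer one lies beyond the minimum of the steeper TS and has $\kappa=|m-m'|$. In
both cases the crossing energy is $\epsilon=mm'D/\kappa$. The kinks are thus met
in the order
\begin{center}
shallow minimum, inner crossing,\\ steep minimum, outer crossing,
\end{center}
or in the reverse order, with equal weight. For each order, $d\Delta\,d\Delta'$
equals $mm'\,dD=\kappa\,d\epsilon$ per unit bias. The ensemble is uniform in the
bias, so $M$ is the sum over pairs of the changes in the kink weights in
Eqs.~(\ref{min}) and (\ref{cross}).

The previous passage had the opposite direction, so its last crossing is the
first one met now. There the storing TS received the occupation $f(\epsilon)$. It
now returns with $\delta n=\rho f(\epsilon)$, instead of zero as on a first
passage. At this crossing $\delta n$ is handed to the partner and decays before
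the next kink. It can therefore act in only two places.

The first is the minimum of the storing TS. This precedes both crossings only if
$m<m'$ and the inner crossing comes first. It then contributes $-2m\,\delta n$.
With $\int_0^\infty f\,d\epsilon=T\ln2$, the integral over $\epsilon$ is
\begin{equation}\label{t1}
-2m(m+m')\,\theta(m'-m)\,\rho\,T\ln2 .
\end{equation}

The second is the crossing itself. Far from the kinks the shallower TS is the
lower level, so the contribution is $R\kappa\,\delta n\sgn(m'-m)$. The factor $R$
accounts for relaxation while the AC field covers the crossing. Parametrize this
stage by $|F_b-F_c|=\Fac|\cos\phi|$, with $\phi$ running from $0$ to $\pi$. The
level that carries $\delta n$ spends the fraction $\phi/\pi$ of each period on
the partner, whose rate is $\gamma'$. Equations (\ref{sol}) and (\ref{cross})
then give
\[
R=\frac2\pi\int_0^\pi\!d\phi\,\sin^2\!\phi\,
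\exp\Bigl[-\frac{\gamma'\Fac}{\pi v}(\sin\phi-\phi\cos\phi)\Bigr].
\]
Thus $R\to1$ for $\gamma'\Fac/v\ll1$, while $R\simeq2v/(\gamma'\Fac)$ in the
opposite limit. For $\epsilon\sim T$ one has
$\gamma'\Fac/v\sim(\Delta_0'/\Delta_0^\star)^2p\Fac/T$. The partners with
$R\simeq1$ therefore fill the range
\[
L_w=\min\bigl\{L_f,\ \tfrac12\ln(T/p\Fac)\bigr\}.
\]
For them the two orders of passage together contribute
\begin{equation}\label{t2}
\bigl[(m+m')^2+(m-m')^2\bigr]\sgn(m'-m)\,\rho\,T\ln2 .
\end{equation}

Combining Eqs.~(\ref{count}) and (\ref{store})--(\ref{t2}), we arrive at
\begin{align}
M={}&\frac{P_0T\ln2}{4E_{\max}}\Bigl\langle\Gamma\Bigl(0,\frac{xm}{p}\Bigr)
\Bigl[(m^2+m'^2)\sgn(m'-m)\,L_w\nonumber\\
&\qquad-m(m+m')\,\theta(m'-m)\,L_f\Bigr]\Bigr\rangle .\label{main}
\end{align}
The average is over any continuous distribution of slopes. The omitted terms have
the same form with $L_f$ and $L_w$ replaced by numbers of order one, or vanish as
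$T/E_c$ and $E_c/p\Fm$ tend to zero at fixed $x$.

For exactly equal slopes there is no outer crossing. The crossing terms of the
two orders then cancel, and the same steps give
$M=-P_0p^2T\ln2\,\Gamma(0,x)L_f/2E_{\max}$. This agrees in sign with
Eq.~(\ref{sign}).

The first term of Eq.~(\ref{main}) is positive, as follows by symmetrizing in $m$
and $m'$ and noting that $\Gamma(0,z)$ decreases. It is a new source of memory
with the observed sign. A shallow TS stays at lower energies between two visits,
so it keeps its excitation longer, and it returns as the lower level.

For isotropic dipoles $\mu=m/p$ is uniform on $[0,1]$. Integrating over $m'$
gives
\begin{equation}\label{iso}
M=\frac{P_0p^2T\ln2}{4E_{\max}}\,\bigl[a(x)L_w-b(x)L_f\bigr],
\end{equation}
with the positive functions
\begin{align*}
a(x)&=\int_0^1\!d\mu\,\Gamma(0,x\mu)\bigl(\tfrac13+\mu^2-\tfrac83\mu^3\bigr),\\
b(x)&=\int_0^1\!d\mu\,\Gamma(0,x\mu)\bigl(\tfrac12\mu+\mu^2-\tfrac32\mu^3\bigr).
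\end{align*}
For $x\ll1$ we insert $\Gamma(0,z)\simeq-\ln z-C$, with Euler's constant $C$, and
find
\[
a\simeq\frac5{18},\qquad b\simeq\frac5{24}\Bigl(\ln\frac1x-C+\frac{41}{60}\Bigr).
\]
For $x\gg1$ small $\mu$ dominate, and $a\simeq1/(3x)$, $b\simeq1/(4x^2)$.

Equation (\ref{iso}) makes three predictions. First, the memory is negative for
short storage times and positive for long ones. Second, a larger measuring field
reduces only the positive part. Third, the history enters only through
$\mathcal A$. On the first down-sweep $\mathcal A=(\Fm-F_b)^2/v$. On the next
up-sweep, after a pause $t_w$ at zero field, $\mathcal A=F_b^2/v+F_bt_w$. The
area jumps whenever the bias passes a turning point that it has not crossed
since, so a nested sweep leaves several steps. Data from different protocols at
the same $T$, $v$ and $\Fac$ should collapse when plotted against $\mathcal A$.

These results do not amount to a fit of the existing data. With
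$\gamma_0=10^8\,{\rm K^{-3}s^{-1}}$ and $\Delta_{0\min}=240\,\mu$K
\cite{Rosenberg}, a 10~s ramp to $p\Fm=30$~mK at 5~mK has $x\approx1.7$ and
$L_f\approx1.5$. The logarithms are not large there, and Eq.~(\ref{sol}) has to
be used directly. Unpaired TSs add a negative memory of order
$P_0p^2(T/p\Fm)^2$, which is not negligible at such amplitudes. The observed
initial drop and the growth of the steps on cooling remain unexplained.

The assumptions also limit the range of the model. The AC field drives each pair
through resonance $N\sim\omega\Fac/v$ times, so (b) requires
$N\exp(-2\pi g^2/\hbar\kappa\omega\Fac)\ll1$. The underlying scale
$(\hbar\omega p\Fac)^{1/2}$ was identified in Ref.~\cite{Ludwig}. For
$p\Fac=0.24$~mK and 1~kHz the condition is $g\gtrsim5\,\mu$K, about ten times the
threshold for the bias alone. Non-adiabatic crossings are not treated here, and
relaxation through third TSs \cite{BurinKagan} would change Eq.~(\ref{store}).
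The count (\ref{count}) enters only the closed formulas. Equations
(\ref{kernel})--(\ref{sign}) do not depend on it.

In conclusion, we have solved the resonant-pair model of dielectric memory for
arbitrary bias histories and measuring amplitudes. The response of the crossings
is enhanced by every earlier sweep, but the measuring field does not turn this
into the observed initial drop. The complete memory includes the level minima.
For equal dipoles it has the observed sign only if the sample starts out of
equilibrium. For random dipoles it is given by Eq.~(\ref{main}), whose terms
exceed the previously known contribution by a logarithmic factor and which has
the observed sign at long storage times.

\begin{thebibliography}{99}
\bibitem{Zeller} R. C. Zeller and R. O. Pohl, Phys. Rev. B {\bf 4}, 2029 (1971).
\bibitem{STM} P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag.
{\bf 25}, 1 (1972); W. A. Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972).
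\bibitem{Gap} D. J. Salvino, S. Rogge, B. Tigner, and D. D. Osheroff, Phys. Rev.
Lett. {\bf 73}, 268 (1994); A. L. Burin, J. Low Temp. Phys. {\bf 100}, 309
(1995).
\bibitem{Ludwig} S. Ludwig, P. Nalbach, D. Rosenberg, and D. Osheroff, Phys. Rev.
Lett. {\bf 90}, 105501 (2003).
\bibitem{BKO} A. L. Burin, M. S. Khalil, and K. D. Osborn, Phys. Rev. Lett.
{\bf 110}, 157002 (2013); M. S. Khalil et al., arXiv:1312.4865.
\bibitem{Agarwal} A. Agarwal et al., arXiv:2608.10087.
\bibitem{Rosenberg} D. Rosenberg, P. Nalbach, and D. D. Osheroff, Phys. Rev.
Lett. {\bf 90}, 195501 (2003).
\bibitem{Nalbach} P. Nalbach, arXiv:cond-mat/0301003.
\bibitem{Review} P. Nalbach, D. Osheroff, and S. Ludwig, J. Low Temp. Phys.
{\bf 137}, 395 (2004).
\bibitem{Convention} This is half the dipole operator used in
Ref.~\cite{Nalbach}, which affects only numerical prefactors.
\bibitem{Jaeckle} J. J\"ackle, Z. Phys. {\bf 257}, 212 (1972).
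\bibitem{Nonlinear} J. T. Stockburger, M. Grifoni, and U. Weiss, Phys. Rev. B
{\bf 51}, 2835 (1995); M. Kirkengen and Yu. M. Galperin,
arXiv:cond-mat/9704204; S. Rogge, D. Natelson, B. Tigner, and D. D. Osheroff,
Phys. Rev. B {\bf 55}, 11256 (1997).
\bibitem{BurinKagan} A. L. Burin and Yu. Kagan, JETP {\bf 80}, 761 (1995).
\end{thebibliography}

\end{document}
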